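# Hypergraph containers by peeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, elementary proofs of the two container lemmas of Campos and Samotij, at full strength. A peeling observation reduces each lemma to choosing one maximal set in a down-set. The lemma about covers then follows from a union bound and an injection, with better constants. The lemma about random subsets follows from one greedy pass and Jensen's inequality.

## 1. Introduction

Let $\mathcal H$ be a hypergraph on a finite set $V$. Write $\mathcal I(\mathcal H)$ for its family of independent sets and $\mathcal H[C]$ for the family of its edges contained in $C$.

A *container system* for $\mathcal H$ consists of a family $\mathcal S\subseteq 2^V$ and maps $g:\mathcal I(\mathcal H)\to\mathcal S$ and $f:\mathcal S\to2^V$ such that
$$g(I)\subseteq I\subseteq f(g(I))\qquad\text{for all }I\in\mathcal I(\mathcal H).$$
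We call $S\in\mathcal S$ a *fingerprint* and $C=f(S)$ its *container*. In the theorems below, the conditions on $S$ and $C$ are required for every such pair.

A family $\mathcal G$ *covers* a hypergraph if every edge contains a member of $\mathcal G$. Its weight is $w_p(\mathcal G)=\sum_{E\in\mathcal G}p^{|E|}$. The random set $X_p$ contains each element of $X$ independently with probability $p$. We abbreviate $A\cup\{v\}$ to $A+v$ and $A\setminus\{v\}$ to $A-v$.

The two main results of Campos and Samotij [7] are as follows.

**Theorem A** ([7]). *Let $\mathcal H$ be $r$-uniform and let $0<p\le1/(8r^2)$. There is a container system in which $|S|\le8r^2p|V|$, and $\mathcal H[C]$ is covered by a family $\mathcal G$ of subsets of $C$, each of size at least two, with $w_p(\mathcal G)\le p|C|$.*

**Theorem B** ([7]). *Let $\mathcal H$ be any hypergraph and let $0<p\le\delta<1$. There is a container system in which $|S|\le p|V|/\delta$ and*
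$$\mathbb P\big(S\cup C_p\in\mathcal I(\mathcal H)\big)\ge(1-p)^{\delta|C\setminus S|}.$$

### Previous proofs

Hypergraph containers are due to Balogh, Morris and Samotij [3] and to Saxton and Thomason [15]. Polynomial dependence on $r$ was first obtained by Balogh and Samotij [4]. Bernshteyn, Delcourt, Towsner and Tserunyan [5] and Nenadov and Pham [11] gave short proofs of the classical theorem. Their bounds depend at least exponentially on $r$, so they give neither Theorem A nor Theorem B.

Campos and Cheng [6] recently obtained a container lemma with logarithmic dependence on the parameters. They deduce it from the uniformity-free lemma of [7], which is an input to their argument.

The simplest proofs of Theorems A and B that I know of are those in [7].

- Theorem A is proved in [7, §3] by an algorithm that maintains hypergraphs of all uniformities up to $r$. Its analysis takes ten lemmas.
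- A second proof of Theorem A, in [7, §6], uses another algorithm to obtain an intermediate result, Theorem E. It then selects a maximal heavy link and runs a second-moment argument with the Harris and Paley–Zygmund inequalities.
- Theorem B is proved in [7, §4] by an algorithm driven by hard-core occupation probabilities, together with an isoperimetric inequality. That inequality is proved in an appendix, from relative entropy, from the Kruskal–Katona theorem, or from an inequality of Kahn and Kalai.

### What is new

We make three simplifications.

1. **Peeling (§2).** It suffices to find one good fingerprint in each down-set. There is no query algorithm to analyse, and no need to prove that the container can be reconstructed from the fingerprint.
2. **An injection (§3).** For Theorem A, a union bound and an injection replace the heavy link, the codegree estimates and the second moment.
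3. **A greedy pass (§4).** For Theorem B, we choose the fingerprint by counting the vertices it blocks. Neither the hard-core model nor the isoperimetric inequality is needed.

Sections 2–4 contain the complete proofs. The only outside facts they use are the union bound and the inequalities of Bernoulli and Jensen. Theorem A comes out in the following stronger form.

**Theorem 1.** *Let $r\ge2$, let every edge of $\mathcal H$ have size at most $r$, and let $0<p\le1/r^2$. There is a container system in which $|S|\le r^2p|V|$, and $\mathcal H[C]$ is covered by a family $\mathcal G$ of subsets of $C$, each of size at least two, with*
$$\sum_{E\in\mathcal G:\ v\in E}p^{|E|-1}\le\frac1r\qquad\text{for every }v\in C.\tag{1}$$
*In particular, $w_p(\mathcal G)\le p|C|/(2r)$.*

This contains Theorem A. For a 1-uniform hypergraph, apply it with $r=2$.

Section 5 records two by-products, which the main proofs do not use: Theorem E of [7], and Theorem A with $48r$ in place of $8r^2$.

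### Sources of the ideas

The probability used to choose $S$ in §3, the resulting bound on $|S|$, and the plan of deducing Theorem A from a statement like Lemma 3 come from [7]. As I recall, Aragão, Campos, Dahia, Filipe and Marciano [2] also use a maximal fingerprint in their variant of Theorem E.

Peeling is modelled on the spread approximations of Kupavskii and Zakharov [10]. Encoding an edge by its union with a random set is in the spirit of [1, 8, 12]. The fingerprint in §4 extends the one used for graphs by Kleitman and Winston [9] and Sapozhenko [14]. Skipping forced coordinates and then applying Jensen's inequality is familiar from Paturi, Pudlák and Zane [13].

## 2. Peeling

A *down-set* is a family of subsets of $V$ closed under taking subsets. For a down-set $\mathcal D$ and a member $S\in\mathcal D$, put
$$C(\mathcal D,S)=\{v\in V:S+v\in\mathcal D\}.$$

**Lemma 2.** *Let $P$ be any property of pairs of sets. Suppose that every nonempty down-set $\mathcal D\subseteq\mathcal I(\mathcal H)$ has a member $S$ such that $(S,C(\mathcal D,S))$ has property $P$. Then $\mathcal H$ has a container system in which every pair $(S,f(S))$ has property $P$.*

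*Proof.* Start with $\mathcal D=\mathcal I(\mathcal H)$. While $\mathcal D$ is nonempty, choose such an $S$, add it to $\mathcal S$, and set $f(S)=C(\mathcal D,S)$. For all $I\in\mathcal D$ containing $S$, set $g(I)=S$. Each such $I$ lies in $f(S)$, because $S+v\subseteq I$ for $v\in I$.

Now delete these sets $I$ from $\mathcal D$. What remains is a down-set, so we may repeat. Since $S$ itself is deleted, no fingerprint is chosen twice, and the process ends. ∎

## 3. Proof of Theorem 1, and hence of Theorem A

Let $\mu$ be the distribution of $V_p$. Thus $\mu(W)=p^{|W|}(1-p)^{|V\setminus W|}$ for $W\subseteq V$, and $\mu(\mathcal A)=\sum_{W\in\mathcal A}\mu(W)$ for a family $\mathcal A$. For a down-set $\mathcal A$ and a set $L$, define
$$\mathcal A_L=\{W\subseteq V:W\cup L\in\mathcal A\}.$$
This is a down-set contained in $\mathcal A$.

**Lemma 3.** *Let $0<p\le\delta<1$. Every nonempty down-set $\mathcal D$ has a member $S$ with $|S|\le p|V|/\delta$ such that $\mathcal A=\mathcal D_S$ satisfies*
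$$\frac{\mu(\mathcal A_L)}{\mu(\mathcal A)}\ge(1-\delta)^{|L|}\ge1-\delta|L|\qquad\text{for all }L\in\mathcal A.\tag{2}$$

*Proof.* Choose $S\in\mathcal D$ maximal under inclusion subject to $\mu(\mathcal D_S)\le(1-\delta)^{|S|}$. The empty set satisfies this condition, so $S$ exists. Since $\varnothing\in\mathcal D_S$, Bernoulli's inequality gives
$$(1-p)^{|V|}\le\mu(\mathcal D_S)\le(1-\delta)^{|S|}\le(1-p)^{\delta|S|/p}.$$
Hence $|S|\le p|V|/\delta$.

Let $L\in\mathcal A$. If $L\subseteq S$, then $\mathcal A_L=\mathcal A$. Otherwise $S\cup L$ is a member of $\mathcal D$ strictly containing $S$, so
$$\mu(\mathcal A_L)=\mu(\mathcal D_{S\cup L})>(1-\delta)^{|S\cup L|}\ge(1-\delta)^{|L|}\mu(\mathcal A).\qquad∎$$

*Proof of Theorem 1.* Let $\mathcal D\subseteq\mathcal I(\mathcal H)$ be a nonempty down-set. Take $S$ and $\mathcal A$ from Lemma 3 with $\delta=1/r^2$, so that $|S|\le r^2p|V|$. By Lemma 2, it suffices to find the required cover for
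$$C=C(\mathcal D,S)=\{v:\{v\}\in\mathcal A\}.$$

**The cover.** Let $\mathcal G$ consist of the inclusion-minimal non-members of $\mathcal A$ whose size is between $2$ and $r$. By minimality, they are subsets of $C$. An edge of $\mathcal H[C]$ is not in $\mathcal A$, so it contains a minimal non-member. That non-member has size at least two, because $\varnothing$ and all singletons of $C$ belong to $\mathcal A$. Thus $\mathcal G$ covers $\mathcal H[C]$.

**The union bound.** For $E\in\mathcal G$, let
$$\mathcal B(E)=\bigcap_{u\in E}\mathcal A_{E-u}.$$
Each $E-u$ belongs to $\mathcal A$ and has size at most $r-1$. By (2) and the union bound inside $\mathcal A$,
$$\mu(\mathcal B(E))\ge\big(1-r(r-1)\delta\big)\mu(\mathcal A)=\frac{\mu(\mathcal A)}r.\tag{3}$$
Every $W\in\mathcal B(E)$ is disjoint from $E$. Indeed, if $u\in W\cap E$, then the member $W\cup(E-u)$ of $\mathcal A$ would contain $E$.

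**The injection.** Fix $v\in C$. To each pair $(E,W)$ with $v\in E\in\mathcal G$ and $W\in\mathcal B(E)$, assign
$$Z=W\cup(E-v).$$
Then $Z\in\mathcal A$, while $Z+v=W\cup E\notin\mathcal A$. So $Z\in\mathcal A\setminus\mathcal A_{\{v\}}$.

Removing a vertex of $E$ from $W\cup E$ leaves a member of $\mathcal A$, by the definition of $\mathcal B(E)$. Removing any other vertex leaves a superset of $E$, which is not in $\mathcal A$. Therefore
$$E=\{u\in Z+v:(Z+v)-u\in\mathcal A\},\qquad W=Z\setminus E,$$
and the assignment is injective.

Moreover, $\mu(Z)=\big(\tfrac p{1-p}\big)^{|E|-1}\mu(W)\ge p^{|E|-1}\mu(W)$. Using (3), then the injection, then (2), we get
$$\frac{\mu(\mathcal A)}r\sum_{E\in\mathcal G:\ v\in E}p^{|E|-1}
\le\sum_{E\in\mathcal G:\ v\in E}p^{|E|-1}\mu(\mathcal B(E))
\le\mu(\mathcal A\setminus\mathcal A_{\{v\}})
\le\frac{\mu(\mathcal A)}{r^2}.$$
This proves (1). Multiply (1) by $p$ and sum over $v\in C$. Each member of $\mathcal G$ is counted at least twice, so $w_p(\mathcal G)\le p|C|/(2r)$. ∎

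## 4. Proof of Theorem B

By Lemma 2, it suffices to find one suitable fingerprint in each nonempty down-set $\mathcal D\subseteq\mathcal I(\mathcal H)$. For $T\in\mathcal D$, let
$$N(T)=\{v\in V:T+v\notin\mathcal D\}$$
be the set of vertices *blocked* by $T$. This set can only grow when $T$ grows.

Put $K=\delta/p$ and choose $S\in\mathcal D$ maximal under inclusion subject to $|N(S)|\ge K|S|$. Again, the empty set satisfies the condition. Clearly $|S|\le|V|/K=p|V|/\delta$.

Let $C=C(\mathcal D,S)=V\setminus N(S)$ and $X=C\setminus S$. If $W\subseteq X$ and $S\cup W\in\mathcal D$, then
$$|N(S\cup W)\cap C|=|N(S\cup W)|-|N(S)|\le K|W|.\tag{4}$$
This is trivial for $W=\varnothing$, and otherwise follows from the maximality of $S$.

Let $R=X_p$. Starting with $W=\varnothing$, go through the vertices $v\in X$ in a fixed order.

- If $v\in N(S\cup W)$, skip $v$ without looking at whether $v\in R$.
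- Otherwise, look, and add $v$ to $W$ if $v\in R$.

At the end, $W\subseteq R$ and $S\cup W\in\mathcal D$. All skipped vertices lie in $N(S\cup W)\cap C$, so by (4) there are at most $K|W|$ of them.

Given everything we have looked at, the skipped vertices still belong to $R$ independently with probability $p$. If none of them does, then $R=W$, and so $S\cup R\in\mathcal D\subseteq\mathcal I(\mathcal H)$. Jensen's inequality and the bound $\mathbb E|W|\le p|X|$ now give
$$\mathbb P\big(S\cup C_p\in\mathcal I(\mathcal H)\big)\ge\mathbb P(R=W)\ge\mathbb E\big[(1-p)^{K|W|}\big]\ge(1-p)^{K\,\mathbb E|W|}\ge(1-p)^{\delta|C\setminus S|}.\qquad∎$$

## 5. Two by-products

### 5.1 The interpolating lemma

**Theorem E** ([7]). *Let $\mathcal H$ be any hypergraph and let $0<p\le\delta<1$. There is a container system in which $|S|\le p|V|/\delta$, and $\mathcal H[C]$ is covered by a family $\mathcal G$ of subsets of $C\setminus S$, each of size at least two, such that*
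$$\mathbb P\big(L\subseteq C_p\mid C_p\in\mathcal I(\mathcal G)\big)\ge(1-\delta)^{|L|}p^{|L|}\qquad\text{for all }L\in\mathcal I(\mathcal G).$$
*Here $\mathcal I(\mathcal G)$ denotes the family of subsets of $C$ containing no member of $\mathcal G$.*

*Proof.* Use Lemmas 2 and 3, and let $\mathcal G$ consist of all minimal non-members of $\mathcal A$ of size at least two. They lie in $C$. They avoid $S$, because membership in $\mathcal A=\mathcal D_S$ does not depend on the vertices of $S$.

We have $\mathcal I(\mathcal G)=\mathcal A$, so $\mathcal G$ covers $\mathcal H[C]$. The conditional probability equals
$$\mathbb P(L\subseteq V_p\mid V_p\in\mathcal A)=p^{|L|}\mu(\mathcal A_L)/\mu(\mathcal A),$$
and (2) finishes the proof. ∎

### 5.2 Linear dependence on the uniformity

The factor $r^2$ in §3 arises because (3) asks for $W\in\mathcal A_{E-u}$ for *every* $u\in E$. Asking this for only half of the vertices saves a factor of order $r$, at the price of an induction and a second moment.

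I include the result because it keeps the exact form of Theorem A, with no singletons in the cover. I have not seen the full text of [6], and do not claim that the result goes beyond that paper.

**Theorem 4.** *Let every edge of $\mathcal H$ have size at most $r$, and let $0<p\le1/(48r)$. There is a container system in which $|S|\le48rp|V|$, and $\mathcal H[C]$ is covered by a family $\mathcal G$ of subsets of $C$, each of size at least two, with $w_p(\mathcal G)\le p|C|/2$.*

*Proof.* Use Lemmas 2 and 3 with $q=8p$ in place of $p$ and with $\delta=1/(6r)$. Then $|S|\le48rp|V|$. Define the cover $\mathcal G$ as in §3, and let $\nu$ be the distribution of $V_q$ conditioned on $V_q\in\mathcal A$. By (2),
$$\nu(\mathcal A_T)\ge5/6\qquad\text{whenever }T\subsetneq E\in\mathcal G.\tag{5}$$

We claim that for every nonempty set $L$ and every $k\ge0$, the family
$$\mathcal F=\{F\subseteq V\setminus L:|F|=k,\ L\cup F\in\mathcal G\}$$
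satisfies $|\mathcal F|q^k\le4^k$. With $L=\{v\}$, the claim gives
$$\sum_{E\in\mathcal G:\ v\in E}p^{|E|-1}\le\sum_{k\ge1}2^{-k}=1,$$
and summing over $v\in C$ proves the theorem.

We prove the claim by induction on $k$, for all $L$ at once. The case $k=0$ is trivial, so suppose that $k\ge1$ and $\mathcal F\ne\varnothing$. For $F\in\mathcal F$, let $\mathcal Z(F)$ consist of the sets $Z\in\mathcal A$ such that $F\subseteq Z$ and
$$(Z\cup L)-u\in\mathcal A\quad\text{for at least }k/2\text{ vertices }u\in F.\tag{6}$$

Sample $W$ from $\nu$. By (5) and Markov's inequality, the following holds with probability at least $1-\frac16-\frac13=\frac12$: the set $W$ lies in $\mathcal A_F$, and it lies in $\mathcal A_{(L\cup F)-u}$ for at least $k/2$ vertices $u\in F$. In that case $W\cup F\in\mathcal Z(F)$. Hence
$$\nu(\mathcal Z(F))=q^k\,\nu\{W:W\cup F\in\mathcal Z(F)\}\ge q^k/2.$$

Suppose that $Z\in\mathcal Z(F)\cap\mathcal Z(F')$. Then $Z\cup L$ contains the non-member $L\cup F'$ of $\mathcal A$, so every vertex $u$ counted in (6) lies in $F'$. Thus the intersection is empty unless $|F\cap F'|\ge k/2$. In any case,
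$$\nu(\mathcal Z(F)\cap\mathcal Z(F'))\le q^{|F\cup F'|}\nu(\mathcal A_{F\cup F'})\le q^{|F\cup F'|}.$$
Fix $F$, group the sets $F'$ according to $T=F\cap F'$, and apply the induction hypothesis to $L\cup T$. This gives
$$\sum_{F'\in\mathcal F}\nu(\mathcal Z(F)\cap\mathcal Z(F'))\le q^k\sum_{T\subseteq F,\ |T|\ge k/2}4^{k-|T|}\le q^k4^k.$$

Put $m=|\mathcal F|q^k$. Sample $Z$ from $\nu$, and let $Y$ count the $F\in\mathcal F$ with $Z\in\mathcal Z(F)$. We have shown that $\mathbb EY\ge m/2$ and $\mathbb E[Y^2]\le4^km$. Also, $Y>0$ implies $Z\notin\mathcal A_L$, so $\mathbb P(Y>0)\le1/6$ by (5). By the Cauchy–Schwarz inequality,
$$m^2/4\le(\mathbb EY)^2\le\mathbb P(Y>0)\,\mathbb E[Y^2]\le4^km/6.$$
Therefore $m\le4^k$, as claimed. ∎
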